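\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{A short proof of algebraic fibering for pro-$p$ group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kochloukova's theorem on algebraic fibers of type $FP_n$ in extensions of pro-$p$ groups. It uses one spectral sequence, with coefficients in $\Fp[[t]]$, and the Cayley--Hamilton theorem. It also shows that, in a natural one-parameter family of characters, all but finitely many have kernel of type $FP_n$. Two of her results on incoherence follow by the same method.
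\end{abstract}

\maketitle

\section{Introduction}

Throughout, subgroups of pro-$p$ groups are closed and homomorphisms are continuous. We write $\Zp[[X]]$ and $\Fp[[X]]$ for the completed group algebras of a pro-$p$ group $X$, and $X'$ for its commutator subgroup. To say that $X$ is of type $FP_m$ is to ask for a projective resolution of $\Zp$ over $\Zp[[X]]$ that is finitely generated up to degree $m$. This is no condition for $m=0$, finite generation for $m=1$ and finite presentability for $m=2$. Type $FP_\infty$ means type $FP_m$ for every $m$.

Friedl and Vidussi \cite{F-V} and Kropholler and Walsh \cite{K-W} found conditions under which an extension of abstract groups maps onto $\mathbb{Z}$ with finitely generated kernel. Kochloukova and Vidussi \cite{K-V} extended this to higher finiteness properties. Our purpose is to give a simple proof of the pro-$p$ counterpart, which is due to Kochloukova \cite[Thm.~1.1]{Ko}; see also the survey \cite{K-V2}. Numbering and comparisons refer to the arXiv version of \cite{Ko}.

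\begin{theorem}\label{main}
Let $n\geq 1$ and let $1\to K\to G\to\Gamma\to 1$ be an extension of pro-$p$ groups, with $K$ and $G$ of type $FP_n$ and $\Gamma^{ab}$ infinite. Let $N$ be a normal subgroup of $K$ of type $FP_{n-1}$ with $G'\cap K\subseteq N$ and $K/N\simeq\Zp$. Then $G$ has a normal subgroup $M$ of type $FP_n$ with $G/M\simeq\Zp$ and $M\cap K=N$. When $K$, $G$ and $N$ are all of type $FP_\infty$, one may take $M$ of type $FP_\infty$.
\end{theorem}

By a \emph{character} we mean a homomorphism to $\Zp$. The proof gives a more precise statement. Take any character $\alpha$ of $G$ with $\Ker(\alpha)\cap K=N$ and any surjective character $\psi$ of $G$ with $\psi(K)=0$. Then $M=\Ker(\alpha+c\psi)$ is of type $FP_n$ for all $c\in\Zp$, with at most $\dim_{\Fp}H_n(K,\Fp)$ exceptions. In the $FP_\infty$ case every $c$ works.

The proof in \cite{Ko}, the only earlier one we know, lifts $G$ to an extension of $K$ by a free pro-$p$ group and writes that group as an iterated amalgamated product. It treats the first factor with King's invariant \cite{King2} and adds the others by induction over pro-$p$ HNN extensions. It then descends to $G$ by a pro-$p$ version of a result of Kuckuck \cite{Ku}, proved by comparing two spectral sequences. We need none of these steps. We work in $G$ itself, with homology with coefficients in $\Fp[[t]]$. Only one term of the spectral sequence of the extension can obstruct the conclusion, and it is finite unless $(1+t)^{-c}$ is a root of a fixed polynomial.

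The ingredients have precedents. Perturbing a character is also the strategy of \cite{K-V} and \cite{Ko}, and our choice of $c$ plays the role of \cite[Prop.~3.4]{Ko}. Homomorphisms to the units of a power series ring underlie King's invariant. Lemma~\ref{criterion} is a standard fact, the pro-$p$ analogue of Milnor's torsion criterion for infinite cyclic coverings \cite{Mi}. Making coinvariants finite by twisting with a character is the idea of the twisting lemma of Iwasawa theory, used by Greenberg and Perrin-Riou; see \cite{J-O-Z}.

Following \cite{Ko}, we call a pro-$p$ group \emph{$n$-coherent} if its subgroups of type $FP_n$ are all of type $FP_{n+1}$, and \emph{coherent} if this holds for $n=1$. A second term of the same spectral sequence gives the next result. It is \cite[Cor.~1.2]{Ko}, with the hypothesis on $K$ weakened from $FP_{n+1}$ to $FP_n$.

\begin{corollary}\label{cor}
Let $n\geq1$ and let $G=K\rtimes\Gamma$ be a pro-$p$ group, with $K$ of type $FP_n$ and $\Gamma$ free pro-$p$ on $d$ generators, $2\leq d<\infty$. Let $N$ be a normal subgroup of $K$, of type $FP_{n-1}$ but not $FP_n$, with $G'\cap K\subseteq N$ and $K/N\simeq\Zp$. Then $G$ has a normal subgroup $M$, of type $FP_n$ but not $FP_{n+1}$, with $G/M\simeq\Zp$ and $M\cap K=N$. Thus $G$ is not $n$-coherent.
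\end{corollary}

Kochloukova's reduction to the case $n=1$ then yields her incoherence theorem \cite[Thm.~1.3]{Ko}. We state it for the extensions allowed in the journal version of \cite{Ko}, and with $K$ finitely generated rather than finitely presented.

\begin{theorem}\label{incoherent}
Let $1\to K\to G\to\Gamma\to1$ be an extension of pro-$p$ groups in which $K$ is finitely generated and $\Gamma$ contains a non-abelian free pro-$p$ subgroup. If some epimorphism $K\to\Zp$ has a kernel $N$ that is not finitely generated, then $G$ is not coherent.
\end{theorem}

\section{Preliminaries}

\subsection{Homology of pro-$p$ groups}

All homology is continuous homology with profinite coefficients, as in \cite[Ch.~6]{R-Z}. We use three standard facts about a pro-$p$ group $X$ and a normal subgroup $Y$.

1) The group $X$ is of type $FP_m$ if and only if $H_i(X,\Fp)$ is finite for all $i\leq m$ \cite{King}.

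2) Shapiro's lemma \cite[\S 6.10]{R-Z}: $H_i(X,\Fp[[X/Y]])\simeq H_i(Y,\Fp)$.

3) For a profinite $\Zp[[X]]$-module $B$ there is the Lyndon--Hochschild--Serre (LHS) spectral sequence \cite[\S 7.2]{R-Z}, natural in $B$,
$$E^2_{i,j}=H_i(X/Y,H_j(Y,B))\ \Longrightarrow\ H_{i+j}(X,B).$$
Here $H_*(Y,B)$ is the homology of $P\,\widehat{\otimes}_{\Zp[[Y]]}B$, where $P$ is a projective resolution of $\Zp$ by right $\Zp[[X]]$-modules, and $g\in X$ acts by
\begin{equation}\label{action}
x\otimes b\ \mapsto\ xg^{-1}\otimes gb .
\end{equation}

\subsection{The coefficient ring}

Let $\Lambda=\Fp[[t]]$ and $u=1+t$. We identify $\Lambda$ with the completed group algebra of $\Zp$ over $\Fp$, the group element $c\in\Zp$ becoming $u^c$. In particular the elements $u^c$ are pairwise distinct. The ring $\Lambda$ is a discrete valuation ring with finite residue field. So a finitely generated $\Lambda$-module is the direct sum of a finite module and some $\Lambda^r$, where $r$ is called its rank; it is finite if and only if it is torsion. By Nakayama's lemma, a profinite $\Lambda$-module $V$ with $\dim_{\Fp}V/tV=k<\infty$ is generated by $k$ elements.

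For a character $\chi$ of $X$, let $\Lambda_\chi$ be $\Lambda$ with $g\in X$ acting as multiplication by $u^{\chi(g)}$. This action commutes with that of $\Lambda$. Hence the groups $H_i(X,\Lambda_\chi)$ are profinite $\Lambda$-modules, and the LHS spectral sequence with coefficients in $\Lambda_\chi$ is $\Lambda$-linear.

\section{Proofs}

\begin{lemma}\label{criterion}
Let $\chi$ be a non-zero character of a pro-$p$ group $X$.

a) $\Ker(\chi)$ is of type $FP_m$ if and only if $H_i(X,\Lambda_\chi)$ is finite for all $i\leq m$.

b) If $X$ is of type $FP_m$ and $i\leq m$, then the $\Lambda$-module $H_i(X,\Lambda_\chi)$ is finitely generated, by at most $\dim_{\Fp}H_i(X,\Fp)$ elements.
\end{lemma}

\begin{proof}
a) The subgroup $\chi(X)$ has finite index $q$ in $\Zp$. Splitting $\Zp$ into cosets shows that $\Lambda_\chi\simeq\Fp[[X/\Ker(\chi)]]^q$ as an $X$-module. By Shapiro's lemma $H_i(X,\Lambda_\chi)\simeq H_i(\Ker(\chi),\Fp)^q$, and fact 1) applies.

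b) Put $V=H_i(X,\Lambda_\chi)$. The long exact homology sequence of $0\to\Lambda_\chi\xrightarrow{\,t\,}\Lambda_\chi\to\Fp\to0$ embeds $V/tV$ in the finite group $H_i(X,\Fp)$. Now use Nakayama's lemma.
\end{proof}

{\bf Proof of Theorem \ref{main}}

\emph{The characters.} Since $G'N\cap K=(G'\cap K)N=N$, the group $K/N\simeq\Zp$ embeds in the finitely generated abelian pro-$p$ group $G/G'N$. Some character of $G/G'N$ is therefore non-zero, and hence injective, on $K/N$. This gives a character $\alpha$ of $G$ with $\Ker(\alpha)\cap K=N$. Since $\Gamma^{ab}$ is finitely generated and infinite, there are a character $\psi$ of $G$ and an element $g\in G$ with $\psi(K)=0$ and $\psi(g)=1$. For $c\in\Zp$ put
$$\mu=\alpha+c\psi,\qquad M=\Ker(\mu).$$
Then $\mu|_K=\alpha|_K\neq0$, so $M\cap K=N$ and $G/M\simeq\Zp$. As $G$ is of type $FP_n$, Lemma~\ref{criterion} shows that $M$ is of type $FP_n$ provided that $H_k(G,\Lambda_\mu)$ is a torsion $\Lambda$-module for all $k\leq n$.

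\emph{The spectral sequence.} Consider
\begin{equation}\label{ss}
E^2_{i,j}=H_i(\Gamma,V_j)\ \Longrightarrow\ H_{i+j}(G,\Lambda_\mu),\qquad\text{where } V_j=H_j(K,\Lambda_\mu).
\end{equation}
The $\Lambda$-modules $V_j$ do not depend on $c$, although the action of $\Gamma$ on them does. By Lemma~\ref{criterion} for $\alpha|_K$, the module $V_n$ is finitely generated and $V_j$ is finite for $j<n$. So for $j<n$ a power of $t$ annihilates $V_j$, and with it every $E^2_{i,j}$. The only other term of total degree at most $n$ is $E^2_{0,n}$. Subquotients and extensions of torsion modules are torsion, so it suffices to choose $c$ for which $E^2_{0,n}$ is torsion.

\emph{The choice of $c$.} Let $T$ be the $\Lambda$-linear map by which $g$ acts on $V_n$ when $c=0$. For general $c$ we have $\mu(g)=\alpha(g)+c$, so by \eqref{action} the element $g$ acts on $V_n$ as $u^cT$. Thus $E^2_{0,n}=H_0(\Gamma,V_n)$ is a quotient of
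$$V_n/(u^cT-1)V_n ,$$
on which $T$ acts as the scalar $u^{-c}$. By the Cayley--Hamilton theorem, $f(T)=0$ for some monic polynomial $f$ over $\Lambda$, whose degree is the minimal number of generators of $V_n$. Hence $f(u^{-c})$ annihilates $E^2_{0,n}$. The polynomial $f$ does not depend on $c$, the ring $\Lambda$ is a domain, and the elements $u^{-c}$ are pairwise distinct. Therefore $f(u^{-c})\neq0$ for all $c\in\Zp$, with at most $\deg f\leq\dim_{\Fp}H_n(K,\Fp)$ exceptions. Whenever $f(u^{-c})\neq 0$, the module $E^2_{0,n}$ is torsion and $M$ is of type $FP_n$.

Finally, let $G$ and $N$ be of type $FP_\infty$. Then every $V_j$ is finite, so for any $c$ all terms of \eqref{ss} are torsion. By Lemma~\ref{criterion}, $M$ is of type $FP_\infty$. \qed

\medskip
{\bf Proof of Corollary \ref{cor}}

For the free pro-$p$ group $\Gamma$ we have the standard resolution $0\to\Zp[[\Gamma]]^d\to\Zp[[\Gamma]]\to\Zp\to0$. So $H_i(\Gamma,B)=0$ for $i\geq2$, while $H_1(\Gamma,B)$ and $H_0(\Gamma,B)$ are the kernel and cokernel of a natural map $B^d\to B$. The LHS spectral sequence with coefficients in $\Fp$ now shows that $G$ is of type $FP_n$. Take $M=\Ker(\mu)$ of type $FP_n$ as in the proof of Theorem~\ref{main}.

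Since $N$ is of type $FP_{n-1}$ but not $FP_n$, Lemma~\ref{criterion} shows that $V_n$ is infinite, so it has rank $r\geq1$. The term $E^2_{1,n}$ of \eqref{ss} is the kernel of a $\Lambda$-linear map $V_n^d\to V_n$, so it has rank at least $(d-1)r\geq1$ and is infinite. Only the columns $i=0,1$ of \eqref{ss} can be non-zero, so $E^2_{1,n}=E^\infty_{1,n}$. Hence $H_{n+1}(G,\Lambda_\mu)$ is infinite, and by Lemma~\ref{criterion} a), $M$ is not of type $FP_{n+1}$. \qed

\medskip
{\bf Proof of Theorem \ref{incoherent}}

As in \cite{Ko}, we pass to a free subgroup of $\Gamma$ that acts trivially on $K^{ab}$ modulo torsion. Let $K_0$ be the preimage in $K$ of the torsion subgroup of $K^{ab}$. Then $K_0\subseteq N$ and $K/K_0\simeq\Zp^k$ for some $k$. Let $F\leq\Gamma$ be free pro-$p$ on two generators, and let $\rho:F\to GL_k(\Zp)$ be given by conjugation on $K/K_0$.

There is an integer $s$ such that every subgroup of $GL_k(\Zp)$ is generated by $s$ elements \cite[\S5.1]{DSMS}. By Schreier's formula, $F$ has an open subgroup $U$ whose Frattini quotient $U/\Phi(U)$ has dimension at least $s+2$. Since $\rho(U)$ is generated by $s$ elements, $U\cap\Ker(\rho)$ contains two elements that are independent modulo $\Phi(U)$. They generate a subgroup $F_0$ of $F$ that is not procyclic, and so is free pro-$p$ on two generators.

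The preimage of $F_0$ in $G$ splits as $G_0=K\rtimes F_0$, and $G_0/K_0\simeq\Zp^k\times F_0$. Hence $G_0'\cap K\subseteq K_0\subseteq N$. By Corollary~\ref{cor} with $n=1$, the group $G_0$ has a finitely generated subgroup that is not finitely presented. \qed

\end{document}
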